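# Short proofs of the D'Angelo–Varolin theorems on positivity classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Varolin proved two main theorems on the positivity classes $\mathcal P_k$ of Hermitian symmetric functions: a stability theorem, and a computation of sharp thresholds showing that the classes are distinct. We prove the first by completing a square. We prove the second from the inequality $|\operatorname{tr}T|^2\le \operatorname{rank}T\cdot\sum|T_{ij}|^2$. An independent final section extends the second theorem by finding the threshold for every $k$.

## 1. The theorems and what is new

A function $R(z,w)$ on $\mathbb C^n\times\mathbb C^n$ is *Hermitian symmetric* if it is holomorphic in $(z,\bar w)$ and $R(z,w)=\overline{R(w,z)}$. For a finitely supported function $u:\mathbb C^n\to\mathbb C$, put
$$R[u]=\sum_{z,w}R(z,w)\,u(z)\overline{u(w)}.$$
For $k\ge1$, write $R\in\mathcal P_k$ if $R[u]\ge0$ whenever $u$ is supported on at most $k$ points. Let $\mathcal P_\infty=\bigcap_k\mathcal P_k$. The *stability index* of a family $\mathcal F$ is the least $k$ with $\mathcal F\cap\mathcal P_k=\mathcal F\cap\mathcal P_\infty$.

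Expand $R=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$. Let $N_+(R)$ and $N_-(R)$ be the numbers, possibly infinite, of positive and negative eigenvalues of the Hermitian matrix $(c_{\alpha\beta})$. Its entries are absolutely summable, so it is a compact operator on $\ell^2$.

The two main results of [DV] are as follows.

**Theorem A** ([DV, Theorem 1]). *If $R\in\mathcal P_k$, then $N_-(R)=0$ or $N_+(R)\ge k+1$.*

**Theorem B** ([DV, Theorem 3]). *Fix $m\ge1$. For real $\lambda$, define on $\mathbb C^2$*
$$R_\lambda(z,w)=\langle z,w\rangle^{2m}-\lambda(z_1z_2\bar w_1\bar w_2)^m .$$

1. *$R_\lambda\in\mathcal P_1$ if and only if $\lambda\le2^{2m}$.*
2. *$R_\lambda\in\mathcal P_2$ if and only if $\lambda\le2^{2m-1}$.*
3. *$R_\lambda\in\mathcal P_\infty$ if and only if $\lambda\le\binom{2m}m$.*
4. *For $k>m$, $R_\lambda\in\mathcal P_k$ if and only if $R_\lambda\in\mathcal P_\infty$.*
5. *$R_\lambda\in\mathcal P_m$ if and only if $\lambda\le\binom{2m}m+2$.*
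6. *The family $\{R_\lambda\}$ has stability index $m+1$.*

Item 5 is stated in [DV] with "only if". The converse is asserted in its proof, and yields item 6.

### Previous proofs

The proofs in [DV] are the only ones I have found. Later accounts [V, §2] and [D, §2] quote the stability results or the examples from there.

The proof of Theorem A in [DV] writes $R=\|f\|^2-\|g\|^2$ with Hilbert space valued maps and reduces to signature $(k,1)$. It expands $\det(R(z_i,z_j))$ as an alternating sum of squared minors, using exterior algebra. It then solves a generically invertible system by Cramer's rule and applies Liouville's theorem to quotients of determinants on $\mathbb C^{nk}$.

In Theorem B, the difficult assertions are the "if" parts of items 2 and 5. For item 2, [DV] reduces to orthogonal pairs of points and says "We omit the considerable details". For item 5, it locates the infimum of a quotient in $2m$ complex variables by an appeal to symmetry, without a full argument.

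### What is new

- **Theorem A (§2).** We eliminate one point at a time. No holomorphic decomposition, signature reduction or determinant is needed. As in [DV], the argument ends with Liouville's theorem, here for a single function of one variable.
- **Theorem B (§3).** Both difficult assertions follow by substituting explicit weights into one inequality. No minimization is needed, and no details are omitted.
- **All thresholds (§4).** The same inequality gives the following theorem. I have not found its cases $3\le k<m$ in the literature. It is not used for Theorems A and B.

**Theorem C.** *For all $k,m\ge1$, we have $R_\lambda\in\mathcal P_k$ if and only if*
$$\lambda\le\Lambda_k:=\sum_{|l|\le m,\ k\mid l}\binom{2m}{m+l}.$$

The tools are classical. Section 2 uses the Schur complement. Section 3 uses Sylvester's catalecticant matrix and the trace–rank inequality familiar from the Welch bound [W]. Testing at roots of unity is taken from [DV]. Section 4 adapts the interpolation method of Cohn and Kumar [CK].

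## 2. Proof of Theorem A

Let $p(R)$ be the supremum of the dimensions of finite-dimensional spaces $U$ of finitely supported functions on which $R[\cdot]$ is positive definite.

We have $p(R)\le N_+(R)$. Indeed, if $R[\cdot]$ is positive definite on $U$, so is the form of a sufficiently long Taylor truncation of $R$. That form is the form of $(c_{\alpha\beta})$ composed with the linear map $u\mapsto(\sum_z u(z)z^\alpha)_{|\alpha|\le d}$. Hence $(c_{\alpha\beta})$ has at least $\dim U$ positive eigenvalues.

A finite sum $\sum f_j(z)\overline{f_j(w)}$ has a positive semidefinite Taylor matrix. So Theorem A follows from the next statement.

**Proposition.** *If $R\in\mathcal P_k$ and $p(R)\le k$, then $R(z,w)=\sum_{j=1}^kf_j(z)\overline{f_j(w)}$ for some entire functions $f_j$.*

*Proof.* If $R(z,z)\equiv0$, then $R=0$ by polarization. Otherwise, after positive scaling, $R(a,a)=1$ at some point $a$. Put
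$$f(z)=R(z,a),\qquad S(z,w)=R(z,w)-f(z)\overline{f(w)}.$$
Then $S$ is Hermitian symmetric, $f(a)=1$, and $S(a,w)=0$ for all $w$. Let $\delta_a$ be the indicator function of $a$. Completing the square gives
$$R[u+t\delta_a]=S[u]+\Big|t+\sum_z u(z)f(z)\Big|^2\qquad(t\in\mathbb C).\tag{1}$$
If $S[\cdot]$ is positive definite on $U$, the right side is positive definite in $(u,t)\in U\oplus\mathbb C$. Hence $p(S)\le p(R)-1\le k-1$. We now induct on $k$.

*Case $k=1$.* Here $p(S)=0$, so the form $-S[\cdot]$ is positive semidefinite. Also $-S(z,z)\le|f(z)|^2$, because $R(z,z)\ge0$. By Cauchy–Schwarz,
$$|S(z,w)|\le|f(z)|\,|f(w)|.$$
Fix $w$. On each complex line through $a$, the meromorphic function $S(\cdot,w)/f$ is bounded and vanishes at $a$. Its singularities are removable, so it is zero by Liouville's theorem. Thus $S=0$.

*Case $k\ge2$.* Choose $t$ in (1) so that the square vanishes. Since $u+t\delta_a$ has at most one more support point than $u$, this shows $S\in\mathcal P_{k-1}$. Apply the induction hypothesis to $S$. ∎

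**Remark.** The proof works on any connected complex manifold whose bounded holomorphic functions are constant. In the case $k=1$, apply Riemann's extension theorem to $S(\cdot,w)/f$ instead of restricting to lines.

One example is the total space of a line bundle $L$ over a compact connected manifold $X$. Let $R$ come from a Hermitian form on $H^0(X,L^*)$, a space of dimension $h\ge2$. Either that form is positive definite or $p(R)\le h-1$. In both cases $R\in\mathcal P_{h-1}$ implies $R\in\mathcal P_\infty$. This recovers [DV, Theorem 2].

## 3. Proof of Theorem B

Take $k$ points $(x_\nu,y_\nu)\in\mathbb C^2$ and coefficients $a_\nu\in\mathbb C$, and let $u=\sum_\nu a_\nu\delta_{(x_\nu,y_\nu)}$. Put
$$s_l=\sum_{\nu=1}^k a_\nu x_\nu^{m+l}y_\nu^{m-l}\qquad(|l|\le m).$$
The binomial theorem and Vandermonde's identity give $R_\lambda[u]=Q-\lambda|s_0|^2$, where
$$Q=\sum_{l=-m}^m\binom{2m}{m+l}|s_l|^2=\sum_{i,j=0}^m\binom mi\binom mj|s_{i-j}|^2.\tag{2}$$

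**Necessity.** Let $\omega=e^{2\pi \mathrm i/k}$, and take $(x_\nu,y_\nu)=(\omega^\nu,1)$ and $a_\nu=\omega^{-m\nu}/k$. Then $s_l=1$ if $k\mid l$, and $s_l=0$ otherwise. So $R_\lambda\in\mathcal P_k$ forces $\lambda\le\Lambda_k$. The relevant values are
$$\Lambda_1=2^{2m},\quad\Lambda_2=2^{2m-1},\quad\Lambda_m=\binom{2m}m+2,\quad\Lambda_k=\binom{2m}m\ \ (k>m).$$

**Sufficiency.** We must show $Q\ge\Lambda_k|s_0|^2$ in these four cases. The matrix $(s_{i-j})_{0\le i,j\le m}$ has rank at most $k$, because
$$s_{i-j}=\sum_{\nu=1}^k a_\nu\,(x_\nu^iy_\nu^{m-i})\,(x_\nu^{m-j}y_\nu^j).\tag{3}$$
Every square matrix $T$ of rank at most $k$ satisfies $|\operatorname{tr}T|^2\le k\sum|T_{ij}|^2$. To see this, let $P$ be the orthogonal projection onto its range. Then apply Cauchy–Schwarz to $\operatorname{tr}T=\operatorname{tr}(PT)$, using $\sum|P_{ij}|^2=\operatorname{tr}P\le k$.

Taking $T_{ij}=\sqrt{b_ib_j}\,s_{i-j}$ gives, for all weights $b_i\ge0$,
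$$\sum_{i,j}b_ib_j|s_{i-j}|^2\ \ge\ \frac1k\Big(\sum_i b_i\Big)^2|s_0|^2.\tag{4}$$

- *For $k=1,2$,* take $b_i=\binom mi$. Then (2) and (4) give $Q\ge 2^{2m}|s_0|^2/k=\Lambda_k|s_0|^2$.

- *For $k=m$,* take $(b_0,\dots,b_m)=(1,2,\dots,2,1)$. Then $b_i\le\binom mi$, $\sum b_i=2m$ and $\sum b_i^2=4m-2$. Separating the terms with $i=j$ in (2) and (4) gives
$$Q-\binom{2m}m|s_0|^2\ \ge\ \sum_{i\ne j}b_ib_j|s_{i-j}|^2\ \ge\ \big(4m-(4m-2)\big)|s_0|^2=2|s_0|^2.$$

- *For $k>m$,* keep only the term $l=0$ in (2).

This proves items 1–5. By items 3 and 5, the function with $\lambda=\binom{2m}m+2$ lies in $\mathcal P_m\setminus\mathcal P_\infty$. Together with item 4, this gives item 6. ∎

## 4. Proof of Theorem C

Necessity for all $k$, and sufficiency for $k=1$, were proved in §3. Let $k\ge2$. We must show $Q\ge\Lambda_k|s_0|^2$.

By continuity, assume that all $x_\nu y_\nu\ne0$. Then $s_l$ is defined for every integer $l$, and (3) holds for all $i,j$. So (4) holds for nonnegative weights $b_0,\dots,b_N$ with $N$ arbitrary.

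Define a linear functional on real Laurent polynomials by
$$\Phi\Big(\sum_l e_lt^l\Big)=\sum_l e_l|s_l|^2-|s_0|^2\sum_{k\mid l}e_l,$$
and let $Y=(1+t)(1+t^{-1})$. Then $\Phi(Y^m)=Q-\Lambda_k|s_0|^2$. We will write $Y^m$ as a nonnegative combination of polynomials of the following two kinds, on which $\Phi\ge0$.

**(a)** *Polynomials $\sum_{|l|<k}e_lt^l$ with all $e_l\ge0$.* Here $\Phi$ equals $\sum_{l\ne0}e_l|s_l|^2\ge0$.

**(b)** *Polynomials $B(t)B(t^{-1})$, where $B=(1+t)^j(1+t+\dots+t^{k-1})$ and $j\ge0$.* The coefficients $b_i$ of $B$ are nonnegative, and their sum over each residue class modulo $k$ is $B(1)/k$. So the coefficients of $B(t)B(t^{-1})$ at multiples of $k$ sum to $B(1)^2/k$. The inequality $\Phi\ge0$ is then exactly (4).

We use the $q$-binomial theorem [A, Theorem 3.3]:
$$\prod_{j=0}^{n-1}(1+q^jx)=\sum_{d=0}^nq^{d(d-1)/2}x^d\prod_{j=1}^d\frac{1-q^{n+1-j}}{1-q^j}.$$
Let $\zeta=e^{\pi\mathrm i/k}$ and $J_n=\{n-1,n-3,\dots,1-n\}$, with $J_0$ empty. For $0\le n<k$, substituting $q=\zeta^2$ and $x=\zeta^{1-n}t$ gives
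$$G_n(t):=\prod_{\mu\in J_n}(1+\zeta^\mu t)=\sum_{d=0}^nt^d\prod_{j=1}^d\frac{\sin((n+1-j)\pi/k)}{\sin(j\pi/k)}.$$
Thus each $G_n$ has positive coefficients, and $G_{k-1}=1+t+\dots+t^{k-1}$.

List $J_{k-1}$ as $\mu_1,\dots,\mu_{k-1}$ in order of nondecreasing absolute value. Put $\eta_j=2-2\cos(\pi\mu_j/k)\ge0$. For $0\le r\le k-1$, define
$$F_r=\prod_{j=1}^r(Y-\eta_j)=t^{-r}\prod_{j=1}^r(1+\zeta^{\mu_j}t)(1+\zeta^{-\mu_j}t).$$
For $r\ge1$ there are two cases.

- If $r\equiv k-1\pmod2$, then $\{\mu_1,\dots,\mu_r\}=J_r$. So $F_r=t^{-r}G_r^2$.
- Otherwise $r\le k-2$, $\{\mu_1,\dots,\mu_{r-1}\}=J_{r-1}$ and $\mu_r=\pm r$. So $F_r=t^{-r}G_{r-1}G_{r+1}$.

Hence $F_0=1,\dots,F_{k-2}$ are of kind (a). Since $F_{k-1}=G_{k-1}(t)G_{k-1}(t^{-1})$, every $Y^jF_{k-1}$ with $j\ge0$ is of kind (b).

The cone of nonnegative combinations of these polynomials contains $1$. It is closed under multiplication by $Y$, because
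$$YF_r=F_{r+1}+\eta_{r+1}F_r\qquad(0\le r\le k-2).$$
So it contains $Y^m$, and $\Phi(Y^m)\ge0$. ∎
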